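\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\jx}{\langle\xi\rangle}

\title[Visible Singularities of a Source]{Visible Singularities of a Source in
Radiative Transfer with Partial Data: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the inverse source problem for the stationary radiative transfer
equation when only part of the outgoing radiation is measured. Hubenthal showed
that, for an open dense set of smooth coefficients depending on $l$, such data
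determine the microlocally visible singularities of the source up to an $H^l$
error. We give a short proof of this theorem. It rests on an elementary estimate
for the Fourier transform of a weakly singular kernel, and it needs no
regularity of the transport solution beyond square integrability. As a
by-product the error term disappears, and the conclusion holds whenever the
direct problem is well posed in $L^2$.
\end{abstract}
\maketitle

\section{Introduction}
In optical molecular imaging one tries to locate light-emitting markers inside
tissue from the light that leaves it. The photons are absorbed and scattered on
their way out, and detectors usually see only some of the exit points and
directions. It is then natural to ask which singularities of the marker density,
such as the edges of a marked region, can still be read from the data.

The model is as follows. Let $n\ge 2$, write $\Sp=\Sp^{n-1}$, and let
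$\Omega\Subset\Omega_1\subset\R^n$ be bounded, smooth, strictly convex domains.
With $\nu$ the outer unit normal of $\Omega_1$, put
\[
\partial_\pm S\Omega_1=\{(x,\theta)\in\partial\Omega_1\times\Sp:
\pm\nu(x)\cdot\theta>0\}.
\]
A source $f\in L^2(\Omega)$, extended by zero, produces an intensity $u$ on
$\Omega_1\times\Sp$ with
\begin{equation}\label{transport}
\theta\cdot\nabla_xu+\sigma u-\int_{\Sp}k(x,\theta,\theta')u(x,\theta')\,d\theta'
=f(x),\qquad u|_{\partial_-S\Omega_1}=0.
\end{equation}
The absorption $\sigma$ and the collision kernel $k$ are known. We fix an open
set $V\subset\partial_+S\Omega_1$ and a smooth cutoff
$\chi_V:\partial_+S\Omega_1\to[0,1]$ vanishing outside $V$. The data are
\[
X_Vf=\chi_V\,u|_{\partial_+S\Omega_1}.
\]

For complete data, Bal and Tamasan \cite{BT} reconstructed $f$ under a smallness
assumption on the scattering, and Stefanov and Uhlmann \cite{SU} proved
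uniqueness and stability for generic $(\sigma,k)$. When $k=0$, the operator $X_V$
is a weighted X-ray transform, whose normal operator was analyzed by Frigyik,
Stefanov and Uhlmann \cite{FSU}. Partial data with scattering were treated by
Hubenthal \cite{H1}. His main theorem, \cite[Theorem 2.2]{H1}, recovers the
visible singularities of $f$ from $X_V^*X_Vf$ modulo $H^l$, and it is the subject
of this note. (The injectivity result \cite[Theorem 2.1]{H1} is a separate
statement, which we neither use nor reprove.)

The proof in \cite{H1} shows that the solution operator of \eqref{transport}
preserves Sobolev regularity. This involves spherical harmonic expansions,
function spaces built from them, higher order Calder\'on--Zygmund estimates, and
the analytic Fredholm theorem in each Sobolev space. The later treatment of
truncated scattering expansions in \cite{H2} relies on those Sobolev bounds.

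We keep the guiding idea of \cite{SU,H1,H2}, that every collision gains a
derivative, which is a form of velocity averaging \cite{GLPS}. But we let the gain
fall on an oscillating test function, as in geometric optics, and not on the
solution. The Fourier transform of a localization of $X_V^*X_Vf$ is the integral
of a transport solution against a plane wave with an amplitude. Each use of the
transport equation produces an explicit term in $f$ and lowers the order of the
amplitude by one. After $j$ uses, what is left is $O(|\xi|^{-j})$ merely because
the solution is integrable. None of the tools listed in the previous paragraph is
needed.

Section \ref{statement} states the result. In section \ref{direct} we solve the
direct problem, and in section \ref{inverse} we express the normal operator
through two integral equations. Section \ref{micro} carries out the iteration and
proves the theorem. The one singular integral that occurs is estimated in
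appendix \ref{appendix}.

\section{Statement of Main Results}\label{statement}
As in \cite{SU,H1}, a pair
$(\sigma,k)\in C^\infty(\overline\Omega\times\Sp)\times
C^\infty(\overline\Omega\times\Sp\times\Sp)$
is extended smoothly to $\overline{\Omega_1}$ by a fixed continuous linear
operator. The extensions need not vanish near $\partial\Omega_1$. Let
$\mathcal O$ be the set of pairs for which the direct problem in $\Omega_1$ is
well posed in $L^2$, in the sense of Definition \ref{defO} below. For such pairs
$X_V$ is bounded from $L^2(\Omega_1)$ to $L^2(\partial_+S\Omega_1,d\Sigma)$,
where $d\Sigma=|\nu\cdot\theta|\,dS_x\,d\theta$, and $X_V^*$ denotes its adjoint.

For $(x,\theta)\in\Omega_1\times\Sp$ let $\tau_+(x,\theta)>0$ be the exit time,
so that $x+\tau_+\theta\in\partial\Omega_1$. By convexity the exit is
transversal, so $\tau_+$ is smooth on $\Omega_1\times\Sp$. For a function $g$ on
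$\partial_+S\Omega_1$ we set
$g^\#(x,\theta)=g(x+\tau_+(x,\theta)\theta,\theta)$.

\begin{definition}[\cite{H1}]
The \emph{microlocally visible set} is the open conic set
\[
\mathcal M'=\{(x,\xi)\in T^*\Omega\setminus0:\ \chi_V^\#(x,\theta)\neq0
\text{ for some }\theta\in\Sp\cap\xi^\perp\}.
\]
\end{definition}

Recall that $(z,\xi)\notin\WF^s(h)$ means that $h$ is the sum of a function in
$H^s_{\mathrm{loc}}$ and a distribution whose wave front set misses $(z,\xi)$.

\begin{theorem}\label{main}
The set $\mathcal O$ is open and dense in
$C^\infty(\overline\Omega\times\Sp)\times
C^\infty(\overline\Omega\times\Sp\times\Sp)$.
If $(\sigma,k)\in\mathcal O$ and $f\in L^2(\Omega)$, then
\begin{align}
\WF^s(f)\cap\mathcal M'&=\WF^{s+1}(X_V^*X_Vf)\cap\mathcal M'
\quad\text{for all }s\in\R,\label{sobolev}\\
\WF(f)\cap\mathcal M'&=\WF(X_V^*X_Vf)\cap\mathcal M'.\label{smooth}
\end{align}
\end{theorem}

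\begin{remark}
Theorem 2.2 of \cite{H1} provides, for each positive integer $l$, an open dense
set $\mathcal O_l$ of smooth pairs with the following property. For
$(z,\xi)\in\mathcal M'$ there is $v\in H^l(\Omega)$ such that
\[
(z,\xi)\notin\WF(X_V^*X_Vf)\ \Longrightarrow\ (z,\xi)\notin\WF(f+v).
\]
By \eqref{smooth}, this holds with $\mathcal O_l=\mathcal O$ and $v=0$ for every
$l$. In \cite{H1} the choice $v=0$ is obtained for small scattering, and on a
dense set whose openness is left undecided.
\end{remark}

\section{The Direct Problem}\label{direct}
Let $\mathcal H=L^2(\Omega_1\times\Sp)$. Elements of $\mathcal H$ are always
extended by zero to $\R^n\times\Sp$. Continue $\sigma$ smoothly to
$\R^n\times\Sp$; by convexity, its values outside $\overline{\Omega_1}$ do not
affect any operator below. Put
\[
\mu(x,t,\theta)=\exp\Big(\int_0^t\sigma(x+s\theta,\theta)\,ds\Big).
\]
The inverse of $\theta\cdot\nabla_x+\sigma$ with zero incoming data (written
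$T_1^{-1}$ in \cite{SU,H1}) and the collision operator are
\begin{align}
Gh(x,\theta)&=\int_{-\infty}^0\mu(x,t,\theta)\,h(x+t\theta,\theta)\,dt,
\label{G}\\
Kh(x,\theta)&=\int_{\Sp}k(x,\theta,\theta')\,h(x,\theta')\,d\theta'.\notag
\end{align}
Both are bounded on $\mathcal H$, the first by Minkowski's inequality. With
$Jf(x,\theta)=f(x)$, problem \eqref{transport} reads $u=G(Jf+Ku)$. Equivalently,
$u=Gg$, where $g=Jf+Ku$ solves $(\Id-KG)g=Jf$.

\begin{definition}\label{defO}
$\mathcal O$ is the set of smooth pairs $(\sigma,k)$ for which $\Id-KG$ is
invertible on $\mathcal H$.
\end{definition}

The next lemma is a version of \cite[Theorem 1]{SU}. We follow the scaling
argument given there.

\begin{lemma}\label{generic}
The set $\mathcal O$ is open and dense.
\end{lemma}

\begin{proof}
The operator $KG$ depends norm continuously on $(\sigma,k)$, so $\mathcal O$ is
open. Let $G_\varepsilon$ be the part of \eqref{G} with $t<-\varepsilon$. Then
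$\|G-G_\varepsilon\|\le C\varepsilon$. In polar coordinates $y=x+t\omega$ one
sees that $KG_\varepsilon K$ has a kernel on $(\Omega_1\times\Sp)^2$ bounded by
$C\varepsilon^{1-n}$, so it is Hilbert--Schmidt. Hence $KGK$ and $(KG)^2$ are
compact, and the spectrum of $KG$ is countable. Thus
$(\sigma,\lambda k)\in\mathcal O$ for all but countably many $\lambda\in\R$, and
we may let $\lambda\to1$ through such values.
\end{proof}

\section{The Inverse Source Problem with Partial Data}\label{inverse}
From now on $(\sigma,k)\in\mathcal O$. Let
$E(x,\theta)=1/\mu(x,\tau_+(x,\theta),\theta)$ be the attenuation from $x$ to the
exit point. It is smooth, bounded and nowhere zero on $\Omega_1\times\Sp$, and
$E(x+t\theta,\theta)=E(x,\theta)\mu(x,t,\theta)$. The outgoing trace of $Gh$ is
\[
I_\sigma h(x,\theta)=\int_{-\infty}^0(Eh)(x+t\theta,\theta)\,dt,
\qquad(x,\theta)\in\partial_+S\Omega_1.
\]
The map $(x,\theta,t)\mapsto(x+t\theta,\theta)$ carries $d\Sigma\,dt$ to
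$dx\,d\theta$. Hence $I_\sigma:\mathcal H\to L^2(\partial_+S\Omega_1,d\Sigma)$ is
bounded, and its adjoint is $g\mapsto\overline E\,g^\#$.

Since $X_V=\chi_VI_\sigma(\Id-KG)^{-1}J$, the normal operator is
\[
N:=X_V^*X_V=J^*(\Id-G^*K^*)^{-1}M(\Id-KG)^{-1}J,
\qquad M:=I_\sigma^*\chi_V^2I_\sigma.
\]
Here $J^*$ is integration over $\Sp$. With
$\rho=|\chi_V^\#E|^2\in C^\infty(\Omega_1\times\Sp)$ we have
\begin{align*}
Mh(x,\theta)&=\int_{\R}\rho(x,\theta)\,\mu(x,t,\theta)\,h(x+t\theta,\theta)\,dt,\\
G^*h(x,\theta)&=\int_0^\infty\overline{\mu(x,t,\theta)}^{\,-1}
h(x+t\theta,\theta)\,dt.
\end{align*}
Let $u\in\mathcal H$ solve \eqref{transport}, and put
$w=(\Id-G^*K^*)^{-1}M(Jf+Ku)\in\mathcal H$. Then $Nf=J^*w$, and
\begin{equation}\label{system}
u=GJf+GKu,\qquad w=MJf+MKu+G^*K^*w.
\end{equation}

The five terms on the right in \eqref{system} have a common form. Call $R$ a
\emph{ray operator} if
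\[
Rh(x,\theta)=\int_La(x,t,\theta)\,h(x+t\theta,\theta)\,dt,
\qquad a\in C^\infty(\Omega_1\times\R\times\Sp),
\]
where $L$ is $(-\infty,0)$, $(0,\infty)$ or $\R$. Call $B$ a \emph{collision
operator} if
\[
Bh(x,\theta)=\int_{\Sp}b(x,\theta,\theta')\,h(x,\theta')\,d\theta',
\qquad b\in C^\infty(\overline{\Omega_1}\times\Sp\times\Sp).
\]
Then $G$, $G^*$ and $M$ are ray operators, and $K$ and $K^*$ are collision
operators. Also $Jf=BJf$ for the constant kernel $b=1/|\Sp|$. So each of the five
terms is $RBh$ for some $h\in\{Jf,u,w\}$.

\section{A Microlocal Result}\label{micro}
We use three textbook facts \cite[\S18.1]{Ho}.
\begin{enumerate}
\item[(i)] If $q\in S^m_{1,0}(\R^n\times\R^n)$, then
$\widehat{Qf}(\xi)=\int e^{-iy\cdot\xi}q(y,\xi)f(y)\,dy$ defines a
pseudodifferential operator $Q$ of order $m$, the adjoint of $\overline q(x,D)$.
Its symbol is $q$ modulo $S^{m-1}_{1,0}$.
\item[(ii)] If $Q$ is elliptic at $(z,\xi)$ and $f$ has compact support, then
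$(z,\xi)\in\WF^s(f)$ if and only if $(z,\xi)\in\WF^{s-m}(Qf)$.
\item[(iii)] $\WF(h)$ is the closure of $\bigcup_s\WF^s(h)$.
\end{enumerate}

Let $\jx=(1+|\xi|^2)^{1/2}$. Denote by $\mathcal S^m$ the space of smooth
functions $p(x,\theta,\xi)$ on $\R^n\times\Sp\times\R^n$ that vanish for $x$
outside some compact subset of $\Omega_1$ and satisfy
$|\partial_\xi^\alpha Dp|\le C_{\alpha,D}\jx^{m-|\alpha|}$ for every $\alpha$ and
every smooth differential operator $D$ in $(x,\theta)$. Set
\[
[p,h](\xi)=\int_{\Omega_1}\int_{\Sp}e^{-ix\cdot\xi}\,p(x,\theta,\xi)\,
h(x,\theta)\,d\theta\,dx.
\]
Taking absolute values gives
\begin{equation}\label{trivial}
[p,h](\xi)=O(\jx^m),\qquad p\in\mathcal S^m,\ h\in\mathcal H.
\end{equation}
We write $\equiv$ between two functions of $\xi$ whose difference is
$O(\jx^{-j})$ for all $j$. The following lemma says that a collision lowers the
order of the amplitude by one.

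\begin{lemma}\label{gain}
Let $R$ be a ray operator, $B$ a collision operator, and $p\in\mathcal S^m$.
There is $p'\in\mathcal S^{m-1}$ such that $[p,RBh]\equiv[p',h]$ for all
$h\in\mathcal H$.
\end{lemma}

\begin{proof}
The substitution $y=x+t\theta$ and Fubini's theorem give
$[p,RBh]=[\tilde p,h]$, where for $y\in\Omega_1$
\begin{equation}\label{ptilde}
\begin{gathered}
\tilde p(y,\theta',\xi)=\int_{\Sp}\int_Le^{it\theta\cdot\xi}\,c\;dt\,d\theta,\\
c=p(y-t\theta,\theta,\xi)\,a(y-t\theta,t,\theta)\,b(y,\theta,\theta').
\end{gathered}
\end{equation}
Because of the support of $p$, the function $c$ is smooth and vanishes for
$|t|\ge\operatorname{diam}\Omega_1$. Every derivative of $\partial_\xi^\alpha c$
in $(t,\theta,y,\theta')$ is $O(\jx^{m-|\alpha|})$, uniformly in these variables.

Let $D$ be a differential operator in $(y,\theta')$. By the Leibniz rule,
$\partial_\xi^\alpha D\tilde p$ is a linear combination of the integrals
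\[
\int_{\Sp}\int_L\big(\partial_\xi^\beta e^{it\theta\cdot\xi}\big)\,
\partial_\xi^{\alpha-\beta}Dc\;dt\,d\theta,\qquad\beta\le\alpha.
\]
Apply Lemma \ref{fourier}(a) to $\partial_\xi^{\alpha-\beta}Dc$ as a function of
$(t,\theta)$, with its other arguments frozen. Each integral is then at most
$C\jx^{-1-|\beta|}\jx^{m-|\alpha-\beta|}=C\jx^{m-1-|\alpha|}$.

It remains to restore compact support. Choose $\delta>0$ and
$\psi\in C_0^\infty(\Omega_1)$ with $\psi=1$ on the $2\delta$-neighborhood of the
$x$-support of $p$. If $\psi(y)\ne1$, then $c=0$ for $|t|\le\delta$. By Lemma
\ref{fourier}(b), $(1-\psi)\tilde p=O(\jx^{-j})$ for all $j$, uniformly in
$(y,\theta')$. So we may take $p'=\psi\tilde p$.
\end{proof}

\begin{proposition}\label{expansion}
Let $\phi\in C_0^\infty(\Omega_1)$ and $j\ge1$. There is a pseudodifferential
operator $Q_j$ of order $-1$, elliptic at every $(z,\xi)\in\mathcal M'$ with
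$\phi(z)\ne0$, such that
\[
\phi Nf-Q_jf\in H^s(\R^n)\qquad\text{for all }f\in L^2(\Omega),\ s<j-n/2.
\]
\end{proposition}

\begin{proof}
We claim that there are $r_i\in\mathcal S^{-i}$ and
$p_j,\,q_j\in\mathcal S^{-j}$, independent of $f$, such that for every $j\ge0$
\begin{equation}\label{induction}
\widehat{\phi Nf}\equiv[r_1+\dots+r_j,\,Jf]+[p_j,u]+[q_j,w].
\end{equation}
Since $Nf=J^*w$, this holds for $j=0$ with $p_0=0$ and $q_0=\phi$. If it holds
for $j$, we insert \eqref{system}:
\begin{align*}
[p_j,u]+[q_j,w]={}&\big([p_j,GJf]+[q_j,MJf]\big)\\
&+\big([p_j,GKu]+[q_j,MKu]\big)+[q_j,G^*K^*w].
\end{align*}
By Lemma \ref{gain}, the three groups are $\equiv$ to $[r_{j+1},Jf]$,
$[p_{j+1},u]$ and $[q_{j+1},w]$, with amplitudes in $\mathcal S^{-j-1}$. This
proves the claim.

Let $Q_j$ be the operator in (i) with symbol
$A_j(y,\xi)=\int_{\Sp}(r_1+\dots+r_j)\,d\theta$, which lies in $S^{-1}_{1,0}$.
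The first term on the right in \eqref{induction} is $\widehat{Q_jf}$. By
\eqref{trivial}, the other two are $O(\jx^{-j})$. Hence $\phi Nf-Q_jf\in H^s$ for
$s<j-n/2$.

For ellipticity, note that $A_j-A_1\in S^{-2}_{1,0}$, and that $r_1$ comes from
the single term $[\phi,MJf]$. By \eqref{ptilde}, for $y$ near
$\operatorname{supp}\phi$,
\[
A_1(y,\xi)=\int_{\Sp}\int_{\R}e^{it\theta\cdot\xi}\,\phi(y-t\theta)\,
\rho(y-t\theta,\theta)\,\mu(y-t\theta,t,\theta)\,dt\,d\theta.
\]
Lemma \ref{fourier}(c) gives, uniformly in these $y$ and in $\omega\in\Sp$,
\[
\lim_{\lambda\to\infty}\lambda A_j(y,\lambda\omega)
=2\pi\,\phi(y)\int_{\Sp\cap\omega^\perp}|\chi_V^\#(y,\theta)E(y,\theta)|^2\,
d\theta.
\]
The limit is continuous in $(y,\omega)$. Since $E$ has no zeros, it is nonzero
when $\phi(y)\ne0$ and $(y,\omega)\in\mathcal M'$. Thus $|A_j|\ge C^{-1}|\xi|^{-1}$
for large $|\xi|$ in a conic neighborhood of each such point.
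\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{generic}. Let $(z,\xi)\in\mathcal M'$ and
$s\in\R$. Take $\phi\in C_0^\infty(\Omega_1)$ equal to $1$ near $z$, and take a
positive integer $j>s+1+n/2$. By Proposition \ref{expansion}, $Nf-Q_jf$ is in
$H^{s+1}$ near $z$, and $Q_j$ is elliptic of order $-1$ at $(z,\xi)$. By (ii),
\[
(z,\xi)\in\WF^s(f)\iff(z,\xi)\in\WF^{s+1}(Q_jf)\iff(z,\xi)\in\WF^{s+1}(Nf).
\]
This is \eqref{sobolev}. Now take the union over $s$, and then the closure
relative to the open set $\mathcal M'$. By (iii) we obtain \eqref{smooth}.
\end{proof}

\begin{remark}
The invertibility of $\Id-KG$ served only to produce $u,w\in\mathcal H$, and
these enter the remainder only through \eqref{trivial}. This is why one set
$\mathcal O$ works for all orders of regularity, and why the behavior of $u$ and
$w$ at $\partial\Omega_1$ never has to be examined.
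\end{remark}

\appendix
\section{The Fourier Transform of a Weakly Singular Kernel}\label{appendix}
The following lemma is standard. Parts (a) and (b) are the usual passage from a
kernel to a symbol (see \cite[Chapter VI]{St}), and part (c) is the principal
symbol computation for X-ray transforms (see \cite[\S4]{FSU}). We include the
proof. When $n=2$, the set $\Sp\cap\omega^\perp$ carries counting measure.

\begin{lemma}\label{fourier}
Fix $T>0$, and let $L$ be $(-\infty,0)$, $(0,\infty)$ or $\R$. For
$c\in C^\infty(\R\times\Sp)$ vanishing when $|t|\ge T$, put
\[
F(\xi)=\int_{\Sp}\int_Le^{it\theta\cdot\xi}\,c(t,\theta)\,dt\,d\theta.
\]
\begin{enumerate}
\item[(a)] $|\partial^\alpha F(\xi)|\le
C_\alpha\|c\|_{C^{|\alpha|+2}}\jx^{-1-|\alpha|}$ for every $\alpha$.
\item[(b)] If $c=0$ for $|t|\le\delta$, then
$|F(\xi)|\le C_{j,\delta}\|c\|_{C^j}\jx^{-j}$ for every $j$.
\item[(c)] If $L=\R$, then
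$\lambda F(\lambda\omega)\to2\pi\int_{\Sp\cap\omega^\perp}c(0,\theta)\,d\theta$ as
$\lambda\to\infty$, uniformly for $\omega\in\Sp$ and for $c$ in a bounded subset
of $C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $(t,\theta)\mapsto(-t,-\theta)$ reduces (a) and (b) to
$L=(0,\infty)$. In polar coordinates $x=t\theta$,
\[
\partial^\alpha F(\xi)=\int e^{ix\cdot\xi}\kappa(x)\,dx,\qquad
\kappa(x)=(ix)^\alpha|x|^{1-n}c(|x|,x/|x|).
\]
The function $\kappa$ is supported in $|x|\le T$ and satisfies
\begin{equation}\label{kernel}
|\partial^\beta\kappa(x)|\le C\|c\|_{C^{|\beta|}}|x|^{1-n+|\alpha|-|\beta|}.
\end{equation}
In case (b), $\kappa$ vanishes for $|x|\le\delta$, and integration by parts gives
the result.

Part (a) is clear for $|\xi|\le1$. For $|\xi|>1$, fix $\zeta\in C_0^\infty(\R^n)$
equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Split $\kappa$ into
$\zeta(|\xi|x)\kappa$ and $(1-\zeta(|\xi|x))\kappa$. Both pieces satisfy
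\eqref{kernel} uniformly in $\xi$. Estimate the first directly, and in the second
integrate by parts $|\alpha|+2$ times in the direction of $\xi$. This gives
\[
|\partial^\alpha F(\xi)|\le C\|c\|_{C^{|\alpha|+2}}
\Big(\int_0^{2/|\xi|}t^{|\alpha|}\,dt
+|\xi|^{-|\alpha|-2}\int_{1/|\xi|}^\infty t^{-2}\,dt\Big),
\]
and both terms in the bracket are constant multiples of $|\xi|^{-1-|\alpha|}$.

For (c), let $\hat c(s,\theta)=\int e^{its}c(t,\theta)\,dt$. This function is
Lipschitz in $\theta$ and is $O((1+s^2)^{-1})$, with constants controlled by
$\|c\|_{C^2}$. Writing $\theta=r\omega+\sqrt{1-r^2}\,\eta$ with
$\eta\in\Sp\cap\omega^\perp$, we get
\[
\lambda F(\lambda\omega)=\lambda\int_{\Sp\cap\omega^\perp}\int_{-1}^1
\hat c\big(\lambda r,\ r\omega+\sqrt{1-r^2}\,\eta\big)\,
(1-r^2)^{\frac{n-3}2}\,dr\,d\eta.
\]
The part with $|r|>1/2$ is $O(\lambda^{-1})$. In the rest, substitute
$s=\lambda r$. The integrand is then dominated by $C(1+s^2)^{-1}$, and it
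converges to $\hat c(s,\eta)$ uniformly for bounded $s$. Finally,
$\int_{\R}\hat c(s,\eta)\,ds=2\pi c(0,\eta)$.
\end{proof}

\end{document}
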